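\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\DD}{{\mathbb D}_0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\sc Cosmological perturbations to all orders: the general solution
at super-horizon scale in the Poisson gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long wavelength adiabatic perturbations are understood non-perturbatively in
gauges that are tied to the matter, but in the Poisson (longitudinal) gauge the
general solution has been known only to second order. We derive it to all orders
in the amplitude, for an arbitrary equation of state, with scalar, vector and
tensor modes, growing and decaying. Both metric potentials are expressed through
one function. It satisfies a single equation, in which the background enters only
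through the perturbation evolution function of Uggla and Wainwright. For small
data and analytic equations of state we prove that the perturbation series
converges in the zero shear gauge, and that the Poisson gauge condition can be met
up to an exponentially small error. For a linear equation of state and no decaying
mode the series converges in the Poisson gauge itself. We also give the third order
potentials, and exact solutions which show that uniform smallness of the curvature
perturbation and its derivatives is not enough for convergence.
\end{abstract}

\section{Introduction}

The subject of this paper is the super-horizon limit of perturbed
Friedmann-Lema\^{i}tre (FL) universes, at arbitrary order in the amplitude.
We make three assumptions:
i) the background is spatially flat, expands from $a=0$ to $a=\infty$, and has
$\rho_0+p_0>0$;
ii) the stress-energy tensor has the perfect fluid form
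\begin{equation}
T^a{}_b=(\rho+p)u^au_b+p\,\delta^a{}_b ,
\end{equation}
with any cosmological constant included in $\rho$ and $p$;
iii) the perturbations are adiabatic, so that $p$ is the same function of $\rho$ as
in the background, apart from gradient corrections.

Uggla and Wainwright (2019)~\cite{UW}, henceforth UW, solved this problem to second
order when the linear perturbation is purely scalar. They showed that the growing
mode is controlled by the \emph{perturbation evolution function}
\begin{equation}\label{g}
g=1-\frac{H}{a}I(a),\qquad I(a)=\int_0^a\frac{d\bar a}{H(\bar a)},
\end{equation}
where $H$ is the background Hubble parameter. Their solution is most involved in the
Poisson gauge. There it contains non-local terms, and at second order they give the
growing mode only.

What is known beyond second order depends on the gauge. The gradient
expansion~\cite{SB,CDLP,LMS} gives the general nonlinear solution in slicings that
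approach those of uniform density at long wavelength. See Tanaka and
Sasaki (2007)~\cite{TS}, Takamizu \emph{et al} (2010)~\cite{TMST} and Harada
\emph{et al} (2015)~\cite{HYNK}. The Poisson gauge is not of this type, and
Harada (2024)~\cite{Har} remarks that the standard scheme does not accommodate it.
Exact nonlinear \emph{equations} that cover this gauge are available~\cite{HN,Gong}.
The closest earlier work on \emph{solutions} is that of Bartolo, Matarrese and
Riotto (2005)~\cite{BMR}, who derived an all-orders relation between the two
potentials for the growing mode of dust. Third order calculations have been made for
$\Lambda CDM$~\cite{DBMR} and for the matter era~\cite{Gao}. In~\cite{BMR,DBMR}
the vector and tensor modes are discarded. We will find that these modes, although
generated only at second order, affect the potentials at third order without any
suppression by gradients.

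Our main result is \emph{the general super-horizon solution in the Poisson gauge to
all orders}. With $s=\ln I(a)$ as time variable the two potentials are
\begin{equation}\label{main}
\Psi\approx\cG-\mu,\qquad \Phi\approx\cG+\ln(1+\partial_s\mu),\qquad
\cG=\int_s^{s+C+\mu}g(\bar s)\,d\bar s ,
\end{equation}
where $C(x^i)$ is the conserved curvature perturbation. The function $\mu$ obeys a
single equation,~\eqref{master} below, which determines it recursively. The
observation of UW that $g$ governs the evolution is therefore true at every order.
We go on to prove results on the convergence of the series. To our knowledge the
equation for $\mu$ in this generality, and the convergence results, are new.

Section~\ref{var} fixes the variables and gauges, and section~\ref{eqs} gives the
governing equations. In section~\ref{cons} we find a complete set of conserved
quantities. Section~\ref{sol} contains the general solution and the statement on
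convergence. In section~\ref{app} we work out the second and third orders and the
spherically symmetric case, and in section~\ref{disc} we discuss the scope of the
results. The estimates are proved in the appendices.

\section{Perturbation variables}\label{var}

We set $8\pi G=1$. In the background $\tau$ is conformal time, $N=\ln a$, $\cH=aH$,
and $q$ is the deceleration parameter, so that
\begin{equation}
3H^2=\rho_0,\qquad a^2(\rho_0+p_0)=2(1+q)\cH^2,\qquad d\cH/d\tau=-q\cH^2 .
\end{equation}
Since $H$ decreases we have $0<g<1$, and $s$ ranges over the real line.
Differentiating~\eqref{g} gives
\begin{subequations}\label{gprop}
\begin{gather}
\frac{dN}{ds}=1-g,\qquad g_s=(1-g)\left[(1+q)(1-g)-g\right],\label{gode}\\
\frac{d\tau}{ds}=\frac{I}{a^2}=\frac{1-g}{\cH},\qquad
\frac{d}{d\tau}\left(\frac{I}{a^2}\right)=2g-1,\label{gtau}
\end{gather}
\end{subequations}
where $g_s=dg/ds$. From now on $g(\cdot)$ means $g$ as a function of $s$.

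Following Maldacena (2003)~\cite{Mal} we use exponential variables for the metric:
\begin{equation}\label{metric}
ds^2=a^2\left[-e^{2\Phi}d\tau^2+e^{-2\Psi}(e^{\chi})_{ij}
(dx^i+\beta^id\tau)(dx^j+\beta^jd\tau)\right].
\end{equation}
The spatial gauge is fixed by taking $\chi_{ij}$ to be transverse and trace-free (TT).
At second order $\Phi$ and $\Psi$ are the source-compensated variables $\hat\phi$ and
$\hat\psi$ of UW. The scalar part of the shift is $B=\Delta^{-1}\partial_i\beta^i$,
where $\Delta$ is the flat Laplacian. The slices have lapse $\cN=ae^\Phi$, metric
$h_{ij}=a^2e^{-2\Psi}(e^\chi)_{ij}$, and expansion tensor
\begin{equation}\label{exp}
\frac1{2\cN}h^{ik}(\partial_\tau-{\cal L}_\beta)h_{kj}
={\sf H}\,\delta^i{}_j+\sigma^i{}_j,\qquad \sigma^i{}_i=0 .
\end{equation}
We describe the density by a \emph{local scale factor} $A(\tau,x^i)$, defined by
$\rho=\rho_0(A)$. We write $\eta(\tau,x^i)$ for the conformal time at which the
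background scale factor equals $A$.

Angle brackets and the label TF denote the symmetric trace-free part. As in UW we
use the scalar mode extraction operator $\cS$ and the bilinear operator $\DD$:
\begin{equation}
\cS(Z)=\tfrac32\Delta^{-2}\partial^{\la i}\partial^{j\ra}Z_{ij},\qquad
\DD(f_1,f_2)=\cS(\partial_if_1\,\partial_jf_2),\qquad \DD(f)=\DD(f,f).
\end{equation}
They satisfy $\cS(\partial_i\partial_jf)=f$ and
$\cS(f\partial_i\partial_jf)=\tfrac12f^2-\DD(f)$.

We need a version of $\cS$ that allows for a tensor perturbation. In terms of the
symmetric matrix $\bar\sigma=e^{\chi/2}\sigma e^{-\chi/2}$, the trace-free part
of~\eqref{exp} reads
\begin{subequations}\label{L}
\begin{gather}
{\sf L}_\chi(\beta,\partial_\tau\chi)=2\cN\bar\sigma,\label{Leq}\\
{\sf L}_\chi(\beta,\xi):=\left\{e^{-\chi/2}\left[\tfrac{d}{dt}e^{\chi+t\xi}\big|_{t=0}
-{\cal L}_\beta e^\chi\right]e^{-\chi/2}\right\}^{\rm TF},
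\end{gather}
\end{subequations}
where $\xi$ is TT. For $\chi=0$ we have
${\sf L}_0(\beta,\xi)=\xi_{ij}-2\partial_{\la i}\beta_{j\ra}$, which is invertible by
York's decomposition~\cite{York}. Hence ${\sf L}_\chi$ can be inverted as a power
series in $\chi$ (see appendix~\ref{spaces}). Given a symmetric trace-free $Z$ we
solve ${\sf L}_\chi(\beta,\xi)=2Z$ and set $\cS_\chi(Z)=-\Delta^{-1}\partial_i\beta^i$.
Then $\cS_0=\cS$, and
\begin{equation}\label{B}
B=-\cS_\chi(\cN\bar\sigma).
\end{equation}
The temporal gauges that we consider are:
\begin{itemize}
\item[i)] the Poisson gauge, $B=0$, that is, $\cS_\chi(\cN\bar\sigma)=0$;
\item[ii)] the zero shear gauge, $\cS_\chi(\bar\sigma)=0$;
\item[iii)] the uniform curvature gauge, $\Psi=0$;
\item[iv)] the total matter gauge, which on super-horizon scales is $A=a$.
\end{itemize}
The first two names are usually synonyms. If the linear perturbation is scalar, both
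conditions give the Poisson gauge of UW through second order, but they separate at
third order.\footnote{Other conventions, for example transversality of $g_{0i}$ in
place of $\beta^i$, also differ from i) from third order on. They change the equation
for $\mu$, but for a scalar growing mode they leave~\eqref{main} unchanged.}

\section{Governing equations in the super-horizon regime}\label{eqs}

Let $\epsilon$ count powers of $\cH^{-1}\partial_i$. The super-horizon regime is
defined by
\begin{equation}\label{order}
\beta^i,\ u_i=O(\epsilon),\qquad \sigma^i{}_j=O(\epsilon^2),\qquad
p=p(\rho)+O(\epsilon^2).
\end{equation}
This is the usual counting of the gradient expansion~\cite{LMS,TS}, and it corresponds
to the counting in UW. The quantities $\Phi,\Psi,\chi$ and $\ln(A/a)$ are of order
$\epsilon^0$ and need not be small. The symbol $\approx$ means that we have dropped
terms two orders in $\epsilon$ beyond the nominal order of the equation.

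The constraints and the trace-free evolution equation are
\begin{subequations}\label{ADM}
\begin{gather}
6{\sf H}^2=2\left[\rho+(\rho+p)u^iu_i\right]+\sigma^i{}_j\sigma^j{}_i-R[h],\label{ham}\\
2\partial_i{\sf H}=(\rho+p)(1+u^ju_j)^{1/2}u_i+D_j\sigma^j{}_i,\label{mom}\\
\cN^{-1}(\partial_\tau-{\cal L}_\beta)\sigma^i{}_j+3{\sf H}\sigma^i{}_j
=h^{ik}Y_{kj},\\
Y_{ij}=\cN^{-1}D_{\la i}D_{j\ra}\cN-R_{\la ij\ra}[h]+(\rho+p)u_{\la i}u_{j\ra},
\end{gather}
\end{subequations}
where $D_i$ is the covariant derivative of $h_{ij}$. We supplement them with
conservation of energy. Under~\eqref{order} these equations and~\eqref{exp} become
\begin{subequations}\label{gov}
\begin{gather}
3{\sf H}^2\approx\rho,\qquad 2\partial_i{\sf H}\approx(\rho+p)u_i,\label{gov1}\\
\partial_\tau\rho\approx-3\cN{\sf H}(\rho+p),\qquad
\partial_\tau h_{ij}\approx2\cN{\sf H}h_{ij},\label{gov2}\\
\partial_\tau\sigma^i{}_j+3\cN{\sf H}\sigma^i{}_j\approx\cN h^{ik}Y_{kj}.\label{gov3}
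\end{gather}
\end{subequations}
No gauge condition has been used.

\section{Conserved quantities for adiabatic perturbations}\label{cons}

Define
\begin{subequations}
\begin{gather}
C=\Psi+\ln(A/a),\qquad \gamma_{ij}=A^{-2}h_{ij}=e^{-2C}(e^\chi)_{ij},\\
P^i{}_j=A^3\sigma^i{}_j-\gamma^{ik}\left(A^2\nabla_{\la k}\nabla_{j\ra}\eta
-I(A)R_{\la kj\ra}[\gamma]\right),\label{P}
\end{gather}
\end{subequations}
where $\nabla_i$ is the covariant derivative of $\gamma_{ij}$. Then
\emph{$C$, $\chi_{ij}$ and $P^i{}_j$ are conserved on super-horizon scales, in every
temporal gauge and for any amplitude}.

For $C$ and $\chi_{ij}$ this is due to Salopek and Bond (1990)~\cite{SB} and Lyth
\emph{et al} (2005)~\cite{LMS}. When $A\approx a$ the tensor $P^i{}_j$ reduces to
the known integration constant of the shear.\footnote{See~\cite{TS}, equation (3.34),
and~\cite{TMST}, equation (2.20).} The term involving $\eta$ extends it to slicings
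with finite density perturbations, which is what the Poisson gauge requires.

To derive the statement, note that the first equation in~\eqref{gov2} says
$\partial_\tau\ln A\approx\cN{\sf H}$. The second then gives
$\partial_\tau\gamma_{ij}\approx0$. Since $\det e^\chi=1$, both $C$ and $\chi_{ij}$
are conserved. We write $X_{ij}(x^k)$ for the conserved value of $\chi_{ij}$.
Next,~\eqref{gov1} gives ${\sf H}\approx H(A)$, and hence
\begin{equation}\label{lapse}
\cN\approx A\dot\eta,\qquad u_i\approx-A\,\partial_i\eta ,
\end{equation}
where a dot denotes $\partial_\tau$. We now evaluate $Y_{ij}$, with $\cH$ and $q$
taken at the scale factor $A$. Put
\begin{equation}
Q_{ij}=\nabla_{\la i}\nabla_{j\ra}\ln A-\nabla_{\la i}\ln A\,\nabla_{j\ra}\ln A
=\cH\nabla_{\la i}\nabla_{j\ra}\eta-(1+q)\cH^2\nabla_{\la i}\eta\nabla_{j\ra}\eta .
\end{equation}
The conformal transformation $h_{ij}=A^2\gamma_{ij}$ and~\eqref{lapse} give
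\begin{subequations}
\begin{align}
\cN^{-1}D_{\la i}D_{j\ra}\cN&\approx\dot\eta^{-1}\nabla_{\la i}\nabla_{j\ra}\dot\eta+Q_{ij},\\
R_{\la ij\ra}[h]&=R_{\la ij\ra}[\gamma]-Q_{ij},\\
(\rho+p)u_{\la i}u_{j\ra}&\approx2(1+q)\cH^2\nabla_{\la i}\eta\nabla_{j\ra}\eta .
\end{align}
\end{subequations}
The terms quadratic in $\nabla\eta$ cancel in $Y_{ij}$. Multiplying~\eqref{gov3} by
$A^3$ we obtain
\begin{equation}
\partial_\tau(A^3\sigma^i{}_j)\approx A^2\gamma^{ik}\left(\nabla_{\la k}\nabla_{j\ra}\dot\eta
+2\cH\dot\eta\,\nabla_{\la k}\nabla_{j\ra}\eta-\dot\eta\,R_{\la kj\ra}[\gamma]\right).
\end{equation}
Since $\partial_\tau A^2=2\cH A^2\dot\eta$ and $\partial_\tau I(A)=A^2\dot\eta$,
this is the equation $\partial_\tau P^i{}_j\approx0$.

For a perfect fluid the conserved quantities can be prescribed freely, with $P$ of
order $\epsilon^2$, trace-free, and symmetric with respect to $\gamma$. To see this,
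choose on an initial slice $h_{ij}=a^2\gamma_{ij}$ and ${\sf H}=H$, and take
$\sigma^i{}_j$ from~\eqref{P} with $A=a$. Because $\rho+p>0$, the
constraints~\eqref{ham} and~\eqref{mom} can be solved algebraically for $\rho$ and
$u_i$, and they are preserved by the evolution. If the flow is required to be
irrotational, then $\nabla_jP^j{}_i$ must be a gradient. This restricts the data but
does not affect what follows.

Thus $C$ and $X$ describe the growing scalar and tensor modes, and $P$ describes the
decaying scalar, vector and tensor modes. The function $A$ is not determined by the
equations. Choosing it amounts to choosing the temporal gauge.

\section{The general solution for adiabatic perturbations}\label{sol}

\subsection{Solving in an arbitrary gauge}

The solution is simplest when $A$ is replaced by
\begin{equation}
\theta=\ln\frac{I(A)}{I(a)},\qquad\text{or by}\qquad \mu=\theta-C .
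\end{equation}
The value of $s$ that corresponds to $A$ is $s+\theta$. Integrating the first
equation in~\eqref{gode} gives
\begin{equation}\label{A}
\ln(A/a)=\theta-\cG,\qquad \cG=\int_s^{s+\theta}g(\bar s)\,d\bar s ,
\end{equation}
and hence $\Psi=C-\ln(A/a)=\cG-\mu$. By~\eqref{gtau},
\begin{equation}
\dot\eta=\frac{I(A)/A^2}{I(a)/a^2}\,(1+\partial_s\theta).
\end{equation}
With~\eqref{lapse} and~\eqref{A} this gives
$e^\Phi\approx e^{\cG}(1+\partial_s\mu)$. We have now derived~\eqref{main}, and we
see that it holds in any gauge. The matter variables follow from~\eqref{A}
and~\eqref{lapse}.

It remains to find the shear. Equation~\eqref{gtau} implies
\begin{equation}
A^2\nabla_i\nabla_j\eta=I(A)\left[\nabla_i\nabla_j\theta
+\big(2g(s+\theta)-1\big)\partial_i\theta\,\partial_j\theta\right].
\end{equation}
Let $\hat\nabla_i$ and $\hat R_{ij}$ be the covariant derivative and Ricci tensor of
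the metric $e^X$. Up to pure trace terms,
\begin{equation}
\nabla_i\nabla_j\theta=\hat\nabla_i\hat\nabla_j\theta+2\partial_{(i}C\,\partial_{j)}\theta,
\qquad
R_{ij}[\gamma]=\hat R_{ij}+\hat\nabla_i\hat\nabla_jC+\partial_iC\,\partial_jC .
\end{equation}
We insert these expressions in~\eqref{P}. The terms $-\partial\theta\,\partial\theta
+2\partial C\,\partial\theta-\partial C\,\partial C$ combine into
$-\partial\mu\,\partial\mu$, and
$I(A)e^{2C}/A^3=e^{3\cG-2\mu}I(a)/a^3$. The result is
\begin{subequations}\label{shear}
\begin{equation}
\bar\sigma\approx\frac{1-g}{a\cH}\,e^{3\cG-2\mu}\,\Sigma ,
\end{equation}
where the first factor is evaluated in the background, and
\begin{equation}\label{Sigma}
\begin{split}
\Sigma={}&\Big\{e^{-X/2}\big[\hat\nabla\hat\nabla\mu-\partial\mu\,\partial\mu
+2g(s+\theta)\,\partial\theta\,\partial\theta-\hat R\big]e^{-X/2}\Big\}^{\rm TF}\\
&+e^{-s-\mu}\bar P .
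\end{split}
\end{equation}
\end{subequations}
Here the square bracket is a matrix with two lower indices, and
$\bar P=e^{-3C}e^{X/2}Pe^{-X/2}$ is a symmetric trace-free matrix that does not
depend on time. The shift and the time derivative of the tensor perturbation now
follow from~\eqref{Leq}. In particular,
\begin{equation}\label{HB}
\cH B\approx-(1-g)\,\cS_X\!\left(e^{4\cG-2\mu}(1+\partial_s\mu)\Sigma\right).
\end{equation}

The total matter gauge is $\mu=-C$, for which $\Phi\approx0$ and $\Psi\approx C$.
In the uniform curvature gauge $A=ae^C$, so that $\rho\approx\rho_0(ae^C)$,
$e^\Phi\approx H(a)/H(ae^C)$ and $u_i\approx-\partial_i\,t(ae^C)$, where $t(a)$ is
background clock time. Solving these three relations for $C$ extends to all orders
the three conserved quantities that UW associate with that gauge. These two special
cases contain nothing beyond~\cite{LMS,TS,TMST}.

\subsection{Solving in the Poisson gauge}\label{poisson}

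By~\eqref{shear} and~\eqref{HB} the Poisson gauge ($\nu=1$) and the zero shear gauge
($\nu=0$) are characterized by
\begin{equation}\label{master}
\cS_X(W\Sigma)=0,\qquad W=e^{(3+\nu)\cG-2\mu}(1+\nu\,\partial_s\mu).
\end{equation}
We call this the master equation. When only the growing scalar mode is present,
$X=\bar P=0$, its Poisson gauge form is
\begin{equation}
\partial^{\la i}\partial^{j\ra}\Big\{e^{4\cG-2\mu}(1+\partial_s\mu)
\big[\partial_i\partial_j\mu-\partial_i\mu\,\partial_j\mu
+2g(s+\theta)\,\partial_i\theta\,\partial_j\theta\big]\Big\}=0 .
\end{equation}

Let a subscript $n$ denote the part that is homogeneous of degree $n$ in the data
$(C,X,\bar P)$. Our main result is the following.

\emph{The general super-horizon solution in the Poisson gauge, and in the zero shear
gauge, is given by~\eqref{main},~\eqref{A} and~\eqref{shear}, where $\mu$
satisfies~\eqref{master}. For any smooth equation of state this equation has a unique
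formal solution $\mu=\sum_{n\ge1}\mu_n$ that vanishes at spatial infinity. Each of
$\mu_n,\Phi_n,\Psi_n$ is a finite sum of products of a time independent spatial
function with a polynomial in $e^{-s},g,g_s,g_{ss},\dots$. The factor $e^{-s}$ occurs
only if there is a decaying mode.}

The first sentence has just been derived. For the rest, expand~\eqref{master} in
powers of $\mu,\partial_s\mu,C,X$ and $e^{-s}\bar P$. The linear part of $\Sigma$ is
$\partial_{\la i}\partial_{j\ra}\mu+\frac12\Delta X_{ij}+e^{-s}\bar P_{ij}$, and $\cS$
annihilates the TT term. Hence
\begin{equation}\label{split}
\cS_X(W\Sigma)=\mu+e^{-s}\cS(\bar P)+{\cal Q},
\end{equation}
where every term of ${\cal Q}$ has degree at least two. The coefficients in
${\cal Q}$ depend on time only through the Taylor coefficients of $g$ at $s$.
The master equation is therefore the recursion
\begin{equation}\label{rec}
\mu_1=-e^{-s}\cS(\bar P),\qquad \mu_n=-{\cal Q}_n\quad(n\ge2),
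\end{equation}
in which ${\cal Q}_n$ involves only $\mu_1,\dots,\mu_{n-1}$ and their derivatives.
The stated form of the time dependence is preserved by products, by spatial operators
and by $\partial_s$, so it follows by induction. Appendix~\ref{spaces} shows that all
the inverse Laplacians are well defined for data in the spaces introduced next.

No integration in time is needed to find the potentials at any order.
By~\eqref{gode} the derivatives of $g$ are polynomials in $g$, $q$ and the
$N$-derivatives of $q$.

\subsection{Convergence}\label{conv}

We measure the data with the homogeneous Besov norms
\begin{equation}\label{norm}
\|f\|_m=\sum_{j\in\mathbb Z}2^{jm}\,\|\hat f\|_{L^2(2^j\le|k|<2^{j+1})},
\end{equation}
where $\hat f$ is the Fourier transform on ${\mathbb R}^3$. We write $\|f\|$ for
$\|f\|_{3/2}$. This norm controls $\sup|f|$, and a rescaling of the $x^i$ changes it
by at most a fixed factor. A bound on it therefore places no restriction on the
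overall length scale.

We assume that $q(N)$ extends to a bounded holomorphic function on a strip around the
real axis. This holds for a linear equation of state. It also holds for a mixture of
two such fluids, for example the radiation-matter and $\Lambda CDM$ universes, since
$q$ is then a ratio of linear functions of $e^{3(w_1-w_2)N}$ with positive denominator.
Fix an initial time $s_*$ and put
\begin{equation}
\alpha=\|C\|+\|X\|+e^{-s_*}\|\bar P\|_{-1/2},\qquad
\delta=\|C\|^2+\|X\|+e^{-s_*}\|\bar P\|_{-1/2}.
\end{equation}
If $\bar P=0$ we allow $s_*=-\infty$ and omit the last terms.

\emph{There are constants $\alpha_0,c_1,c_2>0$, depending only on the background, such
that the following holds for $\alpha\le\alpha_0/2$, uniformly for $s\ge s_*$.}
\begin{itemize}
\item[i)] \emph{In the zero shear gauge the master equation has a unique small
solution. It satisfies $\|\mu\|+\|\partial_s\mu\|\le c_1\delta$, the lapse is positive,
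and the perturbation series converges:}
\begin{equation}\label{tail}
\Big\|\mu-\sum_{k=1}^n\mu_k\Big\|\le c_1(\alpha/\alpha_0)^{n+1}.
\end{equation}
\item[ii)] \emph{If the equation of state is linear and $\bar P=0$, the same is true in
the Poisson gauge, within the class of time independent $\mu$.}
\item[iii)] \emph{In every case there is a slicing with positive lapse and
$\|\mu\|+\|\partial_s\mu\|\le c_1\delta$ for which}
\begin{equation}\label{expsmall}
\|\cH B\|\le c_1e^{-c_2/\delta}.
\end{equation}
\emph{The Poisson gauge series~\eqref{rec} is the asymptotic expansion of this $\mu$
as $\alpha\to0$.}
\end{itemize}

The proof is in appendix~\ref{proof}. The two gauges behave differently because the
Poisson gauge condition contains the lapse, and hence $\partial_s\mu$. For a scalar
growing mode the error in~\eqref{expsmall} is of order $\exp(-c_2/\|C\|^2)$. The term
$e^{-s_*}\|\bar P\|_{-1/2}$ in $\alpha$ makes quantitative the restriction $a>a_*$
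that UW impose when a decaying mode is present.

\section{Applications}\label{app}

\subsection{The potentials at second and third order}

Let $X=0$ and $\bar P_{ij}=-\partial_{\la i}\partial_{j\ra}C_*$, so that the linear
perturbation is scalar. Then $\mu_1=e^{-s}C_*$ and $\theta_1=C+\mu_1$.
Equation~\eqref{main} gives the familiar result
\begin{equation}
\Phi_1=\Psi_1=gC-\frac{\cH}{a^2}C_* .
\end{equation}
Since $\Sigma_1=0$, the factor $W$ plays no role at second order. We have
\begin{equation}
\Sigma_2=\partial_{\la i}\partial_{j\ra}\mu_2-\partial_{\la i}\mu_1\partial_{j\ra}\mu_1
+2g\,\partial_{\la i}\theta_1\partial_{j\ra}\theta_1
+\mu_1\partial_{\la i}\partial_{j\ra}\mu_1 ,
\end{equation}
and $\cS(\Sigma_2)=0$ leads to
\begin{subequations}\label{second}
\begin{align}
\mu_2&=2\DD(\mu_1)-\tfrac12\mu_1^2-2g\,\DD(\theta_1),\\
\Psi_2&=\tfrac12g_s\theta_1^2-(1-g)\mu_2,\\
\Phi_2&=\Psi_2-2\DD(\Psi_1)-2(1+q)(1-g)^2\,\DD(\theta_1).\label{slip}
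\end{align}
\end{subequations}
For $C_*=0$ these are the potentials in section 5.3 of UW.\footnote{Put
$C={}^{(1)}\!C+\frac12{}^{(2)}\!C$. Then
${}^{(2)}\!\hat\psi_{\rm p}=g\,{}^{(2)}\!C+2\Psi_2$ and
${}^{(2)}\!\hat\phi_{\rm p}=g\,{}^{(2)}\!C+2\Phi_2$.}
The remaining terms are the decaying mode contributions that they omit.
Equation~\eqref{slip}, which we obtained from~\eqref{main} and~\eqref{gode}, agrees with
the trace-free Einstein equation quoted in their appendix C. This checks the new terms.

At third order we give the growing mode. Now $\mu_1=0$, $\mu_2=-2g\DD(C)$ and
\begin{equation}
\Sigma_2=2g\,{\cal T},\qquad
{\cal T}_{ij}=\partial_{\la i}C\,\partial_{j\ra}C-\partial_{\la i}\partial_{j\ra}\DD(C).
\end{equation}
The tensor ${\cal T}$ has no scalar part. Through~\eqref{Leq} it generates the second
order vector and tensor modes. The third order equation is
$\cS(\Sigma_3+W_1\Sigma_2)=0$, where $W_1=(3+\nu)gC$ and
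\begin{equation}
\Sigma_3=\partial_{\la i}\partial_{j\ra}\mu_3+2g_sC\,\partial_{\la i}C\,\partial_{j\ra}C
+4g\,\partial_{\la i}C\,\partial_{j\ra}\mu_2 .
\end{equation}
It follows that
\begin{subequations}\label{third}
\begin{align}
\mu_3&=-g_s\DD(C,C^2)+8g^2\DD\big(C,\DD(C)\big)-2(3+\nu)g^2\,\cS(C{\cal T}),\label{mu3}\\
\Psi_3&=\tfrac16g_{ss}C^3-2gg_s\,C\,\DD(C)-(1-g)\mu_3,\\
\Phi_3&=\Psi_3+\mu_3+\partial_s\mu_3 .
\end{align}
\end{subequations}

We can now compare with Bartolo \emph{et al}~\cite{BMR}. For the growing mode of dust
$g=\frac35$, $\Phi=\frac35\theta$ and $\Psi=\Phi-\mu$. Their equation (31) reads
\begin{equation}
\Psi-\Phi=\tfrac73\DD(\Phi)+2\DD(\Phi,\Psi)-\DD(\Psi),
\end{equation}
which in our variables is $\cS(\Sigma)=0$. It is thus the master equation with $W$
replaced by $1$. This makes no difference at second order, but at third order it
omits the last term in~\eqref{mu3}. That term is the effect of the induced vector and
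tensor modes. It is of degree zero in spatial derivatives, like the others, and does
not vanish in general.\footnote{For $C=e^{ix^1}+e^{ix^2}$ the only non-zero Fourier
component of ${\cal T}$ has wave vector $K=(1,1,0)$ and equals
$\frac34K_{\la i}K_{j\ra}-2\delta^1_{(i}\delta^2_{j)}$. The coefficient of
$e^{i(2x^1+x^2)}$ in $\cS(C{\cal T})$ is then $-3/200$.}

\subsection{Spherically symmetric perturbations}\label{sph}

Let $X=\bar P=0$, and let $C$ be a smooth, compactly supported function of $y=r^2/2$.
We look for a spherically symmetric $\mu$ that tends to zero at infinity and gives a
positive lapse. Then $W\Sigma_{ij}=f(r)x_{\la i}x_{j\ra}$ for some $f$, and the
divergence of this tensor is $\frac23r^{-4}(r^5f)'x_i$. By~\eqref{master} this radial
vector field has zero divergence. Regularity at the centre forces it to vanish, and
then forces $f=0$. So the shear vanishes, the two gauges coincide, and
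\begin{equation}\label{ode}
\mu_{yy}-\mu_y^2+2g(s+C+\mu)\,(C_y+\mu_y)^2=0 .
\end{equation}
Outside the support of $C$ this equation says $\eta_{yy}=0$, so $\mu=0$ there. The
solution is found by integrating inwards.

For a linear equation of state $g=(1+q)/(2+q)$ is constant, and~\eqref{ode} can be
made linear. For $q\ne0$ put
\begin{equation}
U=e^{(2g-1)\mu},\qquad z=\int_0^ye^{-4gC}d\bar y,\qquad \kappa=2g(2g-1).
\end{equation}
Then
\begin{equation}\label{SL}
U_{zz}+\kappa\,C_z^2\,U=0,\qquad U=1\ \text{ for large } z .
\end{equation}
For $q=0$ the same change of variable gives $\mu_{zz}=-C_z^2$. A spherically symmetric
Poisson gauge exists precisely when $U>0$ for all $z\ge0$. If $q<0$ then $\kappa<0$
and $U\ge1$. Thus \emph{for $q\le0$ the gauge exists for every amplitude}.

If $q>0$, a zero of $U$ corresponds to $A\to0$, so the slices run into the initial
singularity. Whether this happens is decided by classical oscillation theory.
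The function $U$ is positive if and only if
\begin{equation}\label{crit}
\kappa\int_0^\infty C_z^2f^2\,dz<\int_0^\infty f_z^2\,dz
\end{equation}
for all $f\not\equiv0$ with $f(0)=0$ and $f_z\in L^2$. Indeed, if $U>0$ the difference
of the two sides is $\int U^2[(f/U)_z]^2dz>0$. If $U(z_0)=0$, the function that equals
$U$ for $z>z_0$ and zero otherwise gives equality. Following Hille (1948)~\cite{Hille}, set
\begin{equation}
{\cal B}=\sup_{z>0}\ z\int_z^\infty C_z^2\,d\bar z .
\end{equation}
Integration by parts and Hardy's inequality show that~\eqref{crit} holds if
$\kappa{\cal B}\le\frac14$. The choice $f=\min(z,z_1)$ shows that it fails if
$\kappa{\cal B}\ge1$.

This allows us to test the hypothesis in section~\ref{conv}. Take
$C=(k/n)\varphi(y)\sin ny$, where $\varphi$ is a cutoff function equal to one on
$[1,2]$. As $n\to\infty$ we have $C\to0$ uniformly and $z\to y$, while
$\int_1^2e^{4gC}C_y^2\,dy\to k^2/2$. If $\kappa k^2>2$, then $\kappa{\cal B}>1$ for
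large $n$, and $U$ has a zero. A dilation of the $x^i$ leaves ${\cal B}$ and $\sup|C|$
unchanged and makes any finite number of derivatives of $C$ as small as we please.

The perturbation series diverges at the zero of $U$. To see this, replace $C$ by
$\lambda C$. At fixed $y$ the function $U$ is entire in $\lambda$. By the uniqueness in
section~\ref{conv} the series is the Taylor series of $(2g-1)^{-1}\ln U$. If it converged
at $\lambda=1$, Abel's theorem would give $U\ne0$. Hence \emph{for a linear equation of
state with $q>0$ there are smooth, compactly supported curvature perturbations,
arbitrarily small in any $C^m$ norm, for which the series diverges and no spherically
symmetric Poisson gauge exists}.

Finally we give a solution in closed form for an arbitrary equation of state. Let
$e^C=(1+b^2r^2)/(1+b^2)$ for $r\le1$ and $C=0$ for $r\ge1$. This is a cap of a
three-sphere joined to flat space, as in Kopp \emph{et al} (2011)~\cite{KHW}. The
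corner at $r=1$ is harmless, since~\eqref{ode} contains only $C_y$. Inside the cap
$R_{\la ij\ra}[\gamma]=0$ and $\nabla_{\la i}\nabla_{j\ra}e^{-C}=0$. By~\eqref{P} the
shear vanishes when $\eta$ is a linear function of $e^{-C}$, and matching
$\mu=\mu_y=0$ at $r=1$ gives
\begin{equation}\label{cap}
\eta=\tau-\frac{1-g}{\cH}\left(e^{-C}-1\right),\qquad
\dot\eta=1-(2g-1)\left(e^{-C}-1\right).
\end{equation}
For radiation $\Phi=2\ln[(4-e^{-C})/3]$, and the gauge exists if and only if
$e^{-C(0)}<4$. For dust the bound is $6$. In general~\eqref{cap} has the expansion
\begin{equation}
\mu=-gC^2+\tfrac13(4g^2-g-g_s)C^3+\dots .
\end{equation}
This agrees with~\eqref{second} and~\eqref{mu3}, since in the cap ${\cal T}=0$ and,
through cubic terms, $\DD(C)=\frac12C^2+\frac16C^3$, $\DD(C,C^2)=\frac13C^3$ and
$\DD(C,\DD(C))=\frac16C^3$.

\section{Discussion}\label{disc}

We have extended the general super-horizon solution of UW from second order to all
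orders, and from scalar linear perturbations to all modes. The evolution equations are
integrated once and for all by the conserved quantities $C$, $X$ and $P$. What remains
in the Poisson gauge is the choice of slicing, which is described by one equation for
one function. The background enters that equation only through $g$. For small
localized data we have obtained solutions that are non-perturbative in the amplitude,
with estimates that are uniform in time.

The results have three limitations. First, as in UW, they concern the leading order in
spatial gradients. The estimates refer to the truncated equations, which describe the
Einstein equations only while $\epsilon\ll1$. Second, we have not proved convergence in
the Poisson gauge itself when $g$ varies or a decaying mode is present. In those cases
we have the series to all orders and the bound~\eqref{expsmall}, and for an exactly
defined slicing one can use the zero shear gauge. Third, the norm~\eqref{norm} requires
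decay at spatial infinity, so statistically homogeneous fields are not covered. The
examples in section~\ref{sph} show that this condition cannot simply be replaced by
uniform bounds.

\appendix

\section{Function spaces}\label{spaces}

For $m\le\frac32$ let $E_m$ be the Banach space with norm~\eqref{norm}. We write $c$
for constants that depend at most on the background and on $m,m'$. Let $f_j$ be the
part of $f$ with $2^j\le|k|<2^{j+1}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{bern}
\|\hat f_j\|_{L^1}\le c\,2^{3j/2}\|\hat f_j\|_{L^2}.
\end{equation}
Hence functions in $E_{3/2}$ are continuous, vanish at infinity, and satisfy
$\sup|f|\le c\|f\|$. A Fourier multiplier that is homogeneous of degree $d$ and bounded
on the unit sphere maps $E_m$ to $E_{m-d}$.

We need the standard product estimate (see~\cite{BCD}, chapter 2)
\begin{equation}\label{prod}
\|fv\|_{m+m'-3/2}\le c\,\|f\|_m\|v\|_{m'},\qquad m,m'\le\tfrac32,\quad m+m'>0 .
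\end{equation}
We recall the proof. If $j\le l-2$, the transform of $f_jv_l$ is supported in
$2^{l-1}\le|k|<2^{l+2}$. By Young's inequality and~\eqref{bern}, the norm of $f_jv_l$ is
at most $c\,2^{(j-l)(3/2-m)}\|f_j\|_m\|v_l\|_{m'}$. The case $l\le j-2$ is symmetric.
If $|j-l|\le1$, the transform is supported in $|k|<2^{l+3}$ and is bounded by
$c\|\hat f_j\|_{L^2}\|\hat v_l\|_{L^2}$. The norm of $f_jv_l$ is then at most
\begin{equation}
c\sum_{n\le l+2}2^{n(m+m')}\|\hat f_j\|_{L^2}\|\hat v_l\|_{L^2}
\le c\,\|f_j\|_m\|v_l\|_{m'} .
\end{equation}
Summing over $j$ and $l$ gives~\eqref{prod}.

It follows that $E_{3/2}$ is an algebra, that it acts by multiplication on $E_{1/2}$ and
$E_{-1/2}$, and that $E_{1/2}\cdot E_{1/2}\subset E_{-1/2}$. Apart from the term in
$\bar P$, each term of $\Sigma$ is a power series in elements of $E_{3/2}$, multiplied
by one second derivative or by two first derivatives of such elements. All terms
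therefore lie in $E_{-1/2}$.

Now consider ${\sf L}_X$ as a map from pairs $(\beta,\xi)\in E_{1/2}\times E_{-1/2}$,
with $\xi$ TT, to symmetric trace-free matrices in $E_{-1/2}$. The equation
${\sf L}_0(\beta,\xi)=2Z$ is equivalent to
\begin{equation}
\Delta\beta_i+\tfrac13\partial_i\partial_j\beta_j=-2\partial_jZ_{ij},\qquad
\xi_{ij}=2Z_{ij}+2\partial_{\la i}\beta_{j\ra},
\end{equation}
so ${\sf L}_0$ has a bounded inverse. By~\eqref{prod}, ${\sf L}_X-{\sf L}_0$ is a power
series in $X$ with operator norm at most $c\|X\|$ for small $X$. The Neumann series
shows that $\cS_X:E_{-1/2}\to E_{3/2}$ is bounded and is a convergent power series
in $X$.

\section{Proof of the convergence statement}\label{proof}

\emph{The background.} Equations~\eqref{gode} form an autonomous system for $(N,g)$.
Since $0<g<1$, its right side is holomorphic and uniformly bounded on a polydisc of
fixed radius about each point of the real solution. By Cauchy's existence theorem $g$
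extends to a bounded holomorphic function on a strip $|{\rm Im}\,s|<2\varrho$, where we
may take $\varrho\le1$. Let $J_{\varrho'}$ be the set of complex $s$ at distance less
than $\varrho'$ from $[s_*,\infty)$. On $J_\varrho$ we have $|e^{-s}|\le e^{1-s_*}$.

\emph{The equation with a frozen lapse factor.} In $W$ replace $\nu\,\partial_s\mu$ by
an independent variable $\omega\in E_{3/2}$. Allow all variables to be complex, and put
${\cal F}(\mu)=\mu-\cS_X(W\Sigma)$. By appendix~\ref{spaces}, ${\cal F}$ is a power
series in $(\mu,\omega,C,X,e^{-s}\bar P)$ with values in $E_{3/2}$. It converges on a
fixed ball, uniformly for $s\in J_\varrho$. By~\eqref{split} its only linear term is
$-e^{-s}\cS(\bar P)$. Hence there is a radius $b_0$ such that
$\|\partial{\cal F}/\partial\mu\|\le\frac12$ when all variables have norm at most $b_0$.

At $\mu=0$, equation~\eqref{Sigma} gives $\|\Sigma\|_{-1/2}\le c\delta$, and so
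$\|{\cal F}(0)\|\le c\delta$. If $\alpha\le\alpha_0$ with $\alpha_0$ small, ${\cal F}$ is
therefore a contraction of the ball $\|\mu\|\le b_0$. Its fixed point $M(s,\omega)$ is a
uniform limit of holomorphic functions, and so is holomorphic in $s$, $\omega$ and the
data. It is real when these are real. For a suitable constant $c_0$ it satisfies
\begin{equation}\label{M}
\|M\|+\|\Sigma\|_{-1/2}\le c_0\delta,\qquad
\|M(s,\omega)-M(s,\omega')\|\le c_0\delta\,\|\omega-\omega'\| .
\end{equation}
The second estimate holds because changing $\omega'$ to $\omega$ changes ${\cal F}$ by
$-\cS_X[(\omega-\omega')e^{(3+\nu)\cG-2\mu}\Sigma]$, and the contraction constant is
$\frac12$.

\emph{Parts i) and ii).} For $\nu=0$ the solution is $\mu=M(s,0)$. Cauchy's estimate
gives $\|\partial_s\mu\|\le c\delta$ for real $s$, so $1+\partial_s\mu>0$ if $\alpha_0$
is small. Multiply the data by a complex number $\lambda$ with
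$|\lambda|\le\alpha_0/\alpha$. Then $\mu$ is holomorphic and bounded in $\lambda$, and
its Taylor coefficients obey~\eqref{rec}. Hence $\|\mu_n\|\le c(\alpha/\alpha_0)^n$,
which gives~\eqref{tail}. If $\nu=1$, $g$ is constant and $\bar P=0$, then ${\cal F}$
does not depend on $s$. Thus $M(s,0)$ is time independent and solves~\eqref{master},
and the same argument applies.

\emph{Part iii).} We iterate on shrinking complex domains, a device due to
Neishtadt (1984)~\cite{Nei}. Take $\nu=1$ and define
\begin{equation}
\omega_0=0,\qquad \mu^{[k]}(s)=M(s,\omega_k(s)),\qquad
\omega_{k+1}=\partial_s\mu^{[k]} .
\end{equation}
For $k\ge1$ let $\varrho_k=\varrho/2-2c_0\delta(k-1)$, and let $|\cdot|_k$ be the
supremum of $\|\cdot\|$ over $J_{\varrho_k}$. By~\eqref{M} and Cauchy's estimate,
$|\omega_1|_1\le2c_0\delta/\varrho$. As long as the iterates stay in the ball of radius
$b_0$ and $\varrho_{k+1}>0$,
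\begin{equation}
|\omega_{k+1}-\omega_k|_{k+1}\le\frac{1}{2c_0\delta}\,|\mu^{[k]}-\mu^{[k-1]}|_k
\le\tfrac12|\omega_k-\omega_{k-1}|_k .
\end{equation}
By induction $|\omega_k|_k\le4c_0\delta/\varrho$, which is less than $b_0$ for small
$\alpha_0$. We can therefore continue up to $n=\lfloor\varrho/(8c_0\delta)\rfloor$, for
which $\varrho_{n+1}\ge\varrho/4$.

Set $\mu=\mu^{[n]}$. Then $\partial_s\mu=\omega_{n+1}$ is of order $\delta$, so the
lapse is positive. Since $\mu$ solves the frozen equation with $\omega=\omega_n$,
\begin{equation}
\cS_X(W\Sigma)=\cS_X\!\left[(\omega_{n+1}-\omega_n)\,e^{4\cG-2\mu}\Sigma\right].
\end{equation}
On $J_{\varrho/4}$ the right side has norm at most $c\,\delta^2\,2^{-n}$.
With~\eqref{HB} this gives~\eqref{expsmall}.

This residual is smaller than any power of $\alpha$. Suppose that
$\mu-\sum_{j<k}\mu_j=O(\alpha^k)$ on some $J_{\varrho'}$ with $\varrho'\le\varrho/4$,
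as is true for $k=1$. On a smaller domain the same holds for the $s$-derivative. Since
${\cal Q}$ has degree at least two,~\eqref{split} and~\eqref{rec} then give
$\mu-\sum_{j\le k}\mu_j=O(\alpha^{k+1})$ there. The asymptotic expansion follows by
induction.

\emph{Regularity.} The maps constructed above are holomorphic in the data and commute
with spatial translations. If all spatial derivatives of the data lie in the same
spaces as the data, then the translates of $\mu$ depend smoothly on the translation as
elements of $E_{3/2}$. Hence $\mu$ is a smooth function of the $x^i$.

\end{document}
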